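\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lk}{\Lambda^{(k)}_t}
\newcommand{\Wk}{W^{(k)}}

\begin{document}

\title{The $k$-Schur basis by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lk$ be the span of the Hall-Littlewood polynomials whose index has no part larger than $k$. Lapointe and Morse proved that their $k$-Schur functions are a basis of $\Lk$, that this basis becomes the Schur basis for large $k$, and that the Macdonald polynomials in $\Lk$ expand in it with coefficients in $\Z[q,t]$. We give a short proof of this theorem. Membership in $\Lk$ is tested by the degree of a polynomial in one auxiliary variable, and one division with remainder shows that Jing's vertex operators respect the test. No commutation relation, straightening algorithm or recurrence for generalized Kostka polynomials is needed.
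\end{abstract}

\maketitle

\section{Introduction}

Write $\Lambda$ for the algebra of symmetric functions over $\mathbb Q(q,t)$. The modified Hall-Littlewood polynomials $H_\lambda[X;t]$ are a basis of $\Lambda$, and bounding the parts of $\lambda$ gives an increasing chain of subspaces,
\begin{equation}
\Lk=\operatorname{span}\{H_\lambda[X;t] : \lambda_1\le k\}\,,\qquad k\ge 1\,.
\end{equation}
Motivated by the refinement of Macdonald positivity proposed in \cite{LLM}, Lapointe and Morse \cite{LM} constructed an analog of the Schur basis in each of these spaces.

Their construction has two stages. A partition $\lambda$ with $\lambda_1\le k$ is first cut into blocks, and a $t$-analog of the product of the Schur functions of these blocks gives the $k$-split polynomial $G^{(k)}_\lambda$. Once these polynomials are known to be a basis of $\Lk$, one can define the projection $\bar T^{(k)}_j$ onto the span of those with $\lambda_1=j$. The $k$-Schur functions are then
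\begin{equation}
s^{(k)}_\lambda[X;t]=\bar T^{(k)}_{\lambda_1}B_{\lambda_1}\cdots \bar T^{(k)}_{\lambda_n}B_{\lambda_n}\cdot 1\,,
\end{equation}
where the $B_m$ are Jing's vertex operators. The main theorem of \cite{LM} consists of the following statements, in which $\lambda$ and $\mu$ have parts at most $k$.
\begin{enumerate}
\item[i)] The $G^{(k)}_\lambda$ and the $s^{(k)}_\lambda$ are bases of $\Lk$. They are related to each other, and to the $H_\lambda[X;t]$, by matrices over $\Z[t]$ that are unitriangular in dominance order.
\item[ii)] $s^{(k)}_\lambda=s_\lambda+\sum_{\nu>\lambda}v^{(k)}_{\nu\lambda}(t)\,s_\nu$, with $v^{(k)}_{\nu\lambda}(t)\in\Z[t]$.
\item[iii)] The Macdonald polynomials satisfy $H_\lambda[X;q,t]=\sum_\mu K^{(k)}_{\mu\lambda}(q,t)\,s^{(k)}_\mu$, with $K^{(k)}_{\mu\lambda}(q,t)\in\Z[q,t]$.
\item[iv)] $s^{(k)}_\lambda=s_\lambda$ whenever $\lambda_1+\ell(\lambda)-1\le k$.
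\end{enumerate}

The difficulty lies in showing that the $k$-split polynomials are a basis (see \cite[Ch.~2, \S4.5]{book}). In \cite{LM}, the invariance of $\Lk$ under $B_m$ for $m\le k$ is proved by a double induction on the commutation relation
\begin{equation}\label{comm}
B_mB_n=tB_nB_m+tB_{m+1}B_{n-1}-B_{n-1}B_{m+1}\,.
\end{equation}
Triangularity takes an appendix, which combines a Morris-type recurrence with bounds on Littlewood-Richardson coefficients.

The shortest earlier route that we know comes from Blasiak, Morse, Pun and Summers \cite[Lemma 4.13 and Theorem 2.8]{BMPS}. They straighten an arbitrary product of the $B_m$ into products with weakly decreasing indices, keeping track of dominance and of the largest index. Their argument is written for Catalan functions, identified with the $s^{(k)}_\lambda$ in \cite{BMPS2}, but it applies equally to $k$-split polynomials. Positivity questions, which we do not address, are treated in \cite{BMPS,BMPS2} and in recent work of Kato and of Bai, Guo, Su and Xiong (see \cite{Ka}).

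Both earlier proofs reorder vertex operators in order to find the Hall-Littlewood expansion of their products. Our point is that no reordering is necessary. We use the description
\begin{equation}\label{test}
f\in\Lk\quad\Longleftrightarrow\quad \deg_z f[X+(1-t)z]\le k\,,
\end{equation}
and show, by dividing a polynomial by a linear factor, that for every $f$ satisfying this bound and every integer $m$,
\begin{equation}\label{key}
(B_mf)[X+(1-t)z]=(1-t)\,f[X]\,h_m[X+z]+(\text{terms of degree}\le k\text{ in }z)\,.
\end{equation}
Invariance for $m\le k$ is then visible. Triangularity is checked in the basis $h_\lambda$, where it is immediate because the $h_r$ commute.

Several ingredients are borrowed. The generating series for the operators are due to Jing \cite{Ji}, Garsia \cite{Ga}, and Shimozono and Zabrocki \cite{SZ}. The triangularity argument is the classical one for raising operators \cite[I.1, III.2]{Ma}. Criterion \eqref{test} is a reformulation of \cite[(6.6)]{LM}, although we prove it afresh. The expansion of $k$-split polynomials into products of $B_m$ with $m\le k$ is used in \cite{LM}, and our proof of iv) extends to all $t$ the argument given there for $t=1$. The new step, to our knowledge, is \eqref{key} and its use in place of \eqref{comm}.

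We assume no result of \cite{LM} or \cite{BMPS}. We quote the Jacobi-Trudi formula and Jing's formula for $H_\lambda[X;t]$. For iii) alone we also quote, as does \cite{LM}, the integrality of the ordinary $q,t$-Kostka polynomials.

Section~\ref{defs} fixes notation, and Section~\ref{filt} proves \eqref{key}. Statements i)--iv) are deduced in Section~\ref{main}, and Section~\ref{one} specializes them to $t=1$.

\section{Definitions}\label{defs}

\subsection{Partitions}
A partition $\lambda$ has $\ell(\lambda)$ nonzero parts, and it is \emph{$k$-bounded} if $\lambda_1\le k$. Its \emph{main hook-length} is $h_M(\lambda)=\lambda_1+\ell(\lambda)-1$. We put $\hat\lambda=(\lambda_2,\lambda_3,\dots)$.

The \emph{$k$-split} $\lambda^{\to k}=(\lambda^{(1)},\dots,\lambda^{(r)})$ of a $k$-bounded partition cuts it into consecutive blocks of main hook-length $k$, except that the last block may have a smaller one. For example, $(3,2,2,1,1,1)^{\to 4}=\bigl((3,2),(2,1,1),(1)\bigr)$.

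We use dominance order on all integer vectors, appending zeros when needed. Thus $\alpha\ge\beta$ means that the two vectors have the same sum and that $\alpha_1+\dots+\alpha_i\ge\beta_1+\dots+\beta_i$ for all $i$. For $i<j$, a \emph{raising step} adds $1$ to $\alpha_i$ and subtracts $1$ from $\alpha_j$. It strictly increases $\alpha$ in this order. Sorting the entries of $\alpha$ into decreasing order weakly increases it.

\subsection{Symmetric functions}
We follow \cite{Ma}, writing $m_\lambda$, $h_\lambda$ and $s_\lambda$ for the monomial, complete and Schur functions. For $\alpha\in\Z^n$, put $h_\alpha=h_{\alpha_1}\cdots h_{\alpha_n}$, where $h_r=0$ for $r<0$.

Let $X=x_1+x_2+\cdots$. The plethystic value $f[E]$ is obtained by writing $f$ in power sums and replacing $p_r$ by the expression $E$ with every variable, including $t$, raised to the power $r$. The series $\Omega=\sum_{r\ge0}h_r$ satisfies
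\begin{equation}\label{omega}
\Omega[E+E']=\Omega[E]\,\Omega[E']\,,\qquad \Omega[v]=\frac1{1-v}\,,\qquad \Omega[(1-t)v]=\frac{1-tv}{1-v}\,,
\end{equation}
where $v$ is a monomial. For a partition $\nu$ with $n$ parts, the Jacobi-Trudi formula \cite[I.3]{Ma} reads
\begin{equation}\label{jt}
s_\nu=\det\bigl(h_{\nu_i-i+j}\bigr)_{1\le i,j\le n}=[u^\nu]\prod_{i<j}(1-u_j/u_i)\prod_i\Omega[u_iX]\,,
\end{equation}
where $[u^\nu]$ takes the coefficient of $u_1^{\nu_1}\cdots u_n^{\nu_n}$.

Macdonald's integral form $J_\lambda[X;q,t]$ is by definition a linear combination of the $m_\mu$ with $\mu\le\lambda$ \cite[VI.4, VI.8]{Ma}. Its modified version is
\begin{equation}\label{mac}
H_\lambda[X;q,t]=J_\lambda[X/(1-t);q,t]=\sum_\nu K_{\nu\lambda}(q,t)\,s_\nu\,.
\end{equation}
It is known that $K_{\nu\lambda}(q,t)\in\Z[q,t]$ \cite{GT,Kn,Sa}.

\subsection{Vertex operators}
The operators $B_m=\sum_{i\ge0}h_{m+i}[X]\,h_i[X(t-1)]^\perp$, for $m\in\Z$, will be used only through their generating series
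\begin{equation}\label{B}
B(u)f=\sum_{m\in\Z}u^mB_mf=\Omega[uX]\,f[X-(1-t)/u]\,.
\end{equation}
Iterating \eqref{B} with the help of \eqref{omega} gives, for any $\alpha\in\Z^n$,
\begin{equation}\label{H}
H_\alpha:=B_{\alpha_1}\cdots B_{\alpha_n}\cdot1=[u^\alpha]\prod_{i<j}\frac{1-u_j/u_i}{1-tu_j/u_i}\prod_i\Omega[u_iX]\,,
\end{equation}
where the fractions are expanded in powers of $u_j/u_i$. When $\alpha$ is a partition, $H_\alpha$ is the Hall-Littlewood polynomial $H_\alpha[X;t]$ (\cite{Ji}, or \cite[III (2.15)]{Ma}).

For a partition $\nu$ with $n$ parts, the operator $B_\nu$ of \cite{SZ} and \cite[(6.7)]{LM} is
\begin{equation}\label{Bnu}
B_\nu=[u^\nu]\prod_{i<j}(1-tu_j/u_i)\,B(u_1)\cdots B(u_n)\,.
\end{equation}
Comparing \eqref{jt}, \eqref{H} and \eqref{Bnu}, we find that $B_\nu\cdot1=s_\nu$.

In these formulas, each factor $u_j/u_i$ performs a raising step on the index. Expanding the product in \eqref{Bnu} therefore gives a finite sum
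\begin{equation}\label{Bexp}
B_\nu=B_{\nu_1}\cdots B_{\nu_n}+\sum_{\alpha>\nu}c_\alpha\,B_{\alpha_1}\cdots B_{\alpha_n}\,,\qquad c_\alpha\in\Z[t]\,.
\end{equation}
The $i$th index is raised at most $n-i$ times, so \emph{no index in \eqref{Bexp} exceeds $h_M(\nu)$}.

\section{The filtration}\label{filt}

We begin with the space defined by the degree condition,
\begin{equation}
\Wk=\{f\in\Lambda:\ \deg_z f[X+(1-t)z]\le k\}\,.
\end{equation}
It will be identified with $\Lk$ in Property~\ref{same}.

\begin{property}\label{dim}
The functions $m_\mu[X/(1-t)]$ with $\mu_1\le k$ are a basis of $\Wk$.
\end{property}

\begin{proof}
The substitution $X\mapsto X/(1-t)$ is an automorphism of $\Lambda$, so we may write $f=g[X/(1-t)]$. Then $f[X+(1-t)z]=g[X/(1-t)+z]$ has the same degree in $z$ as $g[X+z]=g(z,x_1,x_2,\dots)$. That degree is the largest $\mu_1$ for which $m_\mu$ occurs in $g$.
\end{proof}

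For example, the coefficient of $z^3$ in $(s_{111}+ts_{21})[X+(1-t)z]$ is
\[
s_{111}[1-t]+t\,s_{21}[1-t]=t^2(1-t)-t^2(1-t)=0\,.
\]
Thus $s_{111}+ts_{21}$ lies in $W^{(2)}$, although neither summand does.

The following proposition is the heart of the proof.

\begin{proposition}\label{inv}
If $f\in\Wk$ and $m$ is an integer with $m\le k$, then $B_mf\in\Wk$.
\end{proposition}

\begin{proof}
We compute with Laurent series in $u$ over $\Lambda[z]$. Replacing $X$ by $X+(1-t)z$ in \eqref{B} and using \eqref{omega}, we obtain
\[
(B(u)f)[X+(1-t)z]=\Omega[uX]\,\frac{P(z)}{1-uz}\,,
\]
where
\[
P(z)=(1-tuz)\,f[X+(1-t)(z-1/u)]\,.
\]
The last factor arises from $f[X+(1-t)z]$ by the substitution $X\mapsto X-(1-t)/u$, which does not involve $z$. Hence $P$ is a polynomial in $z$ of degree at most $k+1$, with coefficients in $\Lambda[u,u^{-1}]$.

Divide $P$ by $1-uz$. The quotient $Q(z)$ has degree at most $k$, and the remainder is $P(1/u)=(1-t)f[X]$. Therefore
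\[
(B(u)f)[X+(1-t)z]=\Omega[uX]\,Q(z)+(1-t)\,f[X]\,\Omega[u(X+z)]\,.
\]
The coefficient of $u^m$ in this identity is \eqref{key}. Since $h_m[X+z]$ is zero or has degree $m\le k$ in $z$, the claim follows.
\end{proof}

As $1\in\Wk$, we conclude that
\begin{equation}\label{Hin}
H_\alpha\in\Wk\quad\text{for every integer vector $\alpha$ with all entries at most $k$.}
\end{equation}

\section{The $k$-Schur functions}\label{main}

\subsection{Unitriangularity}
For a partition $\lambda$, consider the set
\begin{equation}\label{U}
U_\lambda=h_\lambda+\sum_{\mu>\lambda}\Z[t]\,h_\mu\,,
\end{equation}
where the sum is over partitions.

\begin{lemma}\label{tri}
Let $\lambda$ be a partition. Every finite sum $H_\lambda+\sum_{\alpha>\lambda}c_\alpha H_\alpha$, over integer vectors $\alpha$ and with $c_\alpha\in\Z[t]$, belongs to $U_\lambda$.
\end{lemma}

\begin{proof}
By \eqref{H}, each $H_\alpha$ is $h_\alpha$ plus a $\Z[t]$-combination of products $h_\beta$ with $\beta>\alpha$. The given sum is thus $h_\lambda$ plus a $\Z[t]$-combination of $h_\beta$ with $\beta>\lambda$. If $\beta$ has a negative entry, then $h_\beta=0$. Otherwise $h_\beta=h_\mu$, where $\mu$ is $\beta$ sorted, and $\mu\ge\beta>\lambda$.
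\end{proof}

In particular $H_\lambda\in U_\lambda$, and $s_\lambda=B_\lambda\cdot1\in U_\lambda$ by \eqref{Bexp}. Inverting these unitriangular relations gives
\begin{equation}\label{U2}
U_\lambda=H_\lambda+\sum_{\mu>\lambda}\Z[t]\,H_\mu=s_\lambda+\sum_{\mu>\lambda}\Z[t]\,s_\mu\,.
\end{equation}

One lemma contains the linear algebra for all of our bases. Let $I_j$ be the ideal $(h_{j+1},h_{j+2},\dots)$ of $\Lambda$, that is, the span of the $h_\mu$ with $\mu_1>j$.

\begin{lemma}\label{lin}
Suppose that $f_\lambda\in U_\lambda\cap\Wk$ is given for each $k$-bounded $\lambda$. Then the $f_\lambda$ are a basis of $\Wk$. Moreover, the expansion $g=\sum_\mu b_\mu f_\mu$ of an element $g\in\Wk$ has the following properties.
\begin{enumerate}
\item[(a)] If $g\in U_\lambda$ with $\lambda$ $k$-bounded, then $g=f_\lambda+\sum_{\mu>\lambda}b_\mu f_\mu$ with $b_\mu\in\Z[t]$.
\item[(b)] If $g\in\Z[q,t][h_1,h_2,\dots]$, then every $b_\mu$ is in $\Z[q,t]$.
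\item[(c)] If $g\in I_j$, then $b_\mu=0$ whenever $\mu_1\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=\sum_\mu b_\mu f_\mu$ be any linear combination, and let $a_\mu$ be the coefficient of $h_\mu$ in $g$. For $k$-bounded $\mu$ we have $a_\mu=b_\mu+\sum_{\nu<\mu}c_{\nu\mu}b_\nu$, with $c_{\nu\mu}\in\Z[t]$. Solving this unitriangular system gives
\begin{equation}\label{solve}
b_\mu=a_\mu+\sum_{\nu<\mu}d_{\nu\mu}\,a_\nu\,,\qquad d_{\nu\mu}\in\Z[t]\,.
\end{equation}
Hence the $f_\mu$ are linearly independent. By Property~\ref{dim}, their number in each degree is the dimension of $\Wk$ in that degree, so they are a basis. Assertions (a), (b) and (c) are read off from \eqref{solve}, using for (c) that $\nu<\mu$ implies $\nu_1\le\mu_1$.
\end{proof}

By \eqref{Hin}, the lemma applies to $f_\lambda=H_\lambda$. This proves \eqref{test}:

\begin{property}\label{same}
$\Lk=\Wk$.
\end{property}

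\subsection{$k$-split polynomials}
Let $S=(\lambda^{(1)},\dots,\lambda^{(r)})$ be a sequence of partitions whose concatenation is a partition $\lambda$. Applying \eqref{Bexp} to each block gives
\begin{equation}\label{HS}
\mathcal H_S:=B_{\lambda^{(1)}}\cdots B_{\lambda^{(r)}}\cdot1=H_\lambda+\sum_{\alpha>\lambda}c_\alpha H_\alpha\,,\qquad c_\alpha\in\Z[t]\,,
\end{equation}
where no entry of $\lambda$ or of any $\alpha$ exceeds $\max_i h_M(\lambda^{(i)})$. Thus $\mathcal H_S\in U_\lambda$ by Lemma~\ref{tri}. In view of \eqref{U2}, this is the triangularity of generalized Kostka polynomials proved in the appendix of \cite{LM}.

\begin{definition}[\cite{LM}]
For $k$-bounded $\lambda$, the $k$-split polynomial is $G^{(k)}_\lambda=\mathcal H_{\lambda^{\to k}}$.
\end{definition}

\begin{theorem}\label{G}
We have $G^{(k)}_\lambda\in U_\lambda\cap\Lk$, and the $G^{(k)}_\lambda$ are a basis of $\Lk$.
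\end{theorem}

\begin{proof}
We have just seen that $G^{(k)}_\lambda\in U_\lambda$. The blocks of $\lambda^{\to k}$ have main hook-length at most $k$, so every term of \eqref{HS} lies in $\Wk=\Lk$ by \eqref{Hin}. Now apply Lemma~\ref{lin}.
\end{proof}

\subsection{$k$-Schur functions}
By Theorem~\ref{G}, there is a linear operator $\bar T^{(k)}_j$ on $\Lk$ that fixes $G^{(k)}_\mu$ when $\mu_1=j$ and annihilates it otherwise. By Proposition~\ref{inv}, the following recursion stays inside $\Lk$ and so makes sense.

\begin{definition}[\cite{LM}]
Put $s^{(k)}_{()}=1$ and, for a nonempty $k$-bounded partition $\lambda$,
\[
s^{(k)}_\lambda=\bar T^{(k)}_{\lambda_1}B_{\lambda_1}\,s^{(k)}_{\hat\lambda}\,.
\]
\end{definition}

\begin{theorem}\label{S}
We have $s^{(k)}_\lambda\in U_\lambda\cap\Lk$, and the $s^{(k)}_\lambda$ are a basis of $\Lk$.
\end{theorem}

\begin{proof}
We use induction on $\ell(\lambda)$, the empty partition being clear. By the induction hypothesis and \eqref{U2}, we have $s^{(k)}_{\hat\lambda}=H_{\hat\lambda}+\sum_{\mu>\hat\lambda}c_\mu H_\mu$ with $c_\mu\in\Z[t]$. Hence
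\[
B_{\lambda_1}s^{(k)}_{\hat\lambda}=H_\lambda+\sum_{\mu>\hat\lambda}c_\mu H_{(\lambda_1,\mu)}\,.
\]
Since $(\lambda_1,\mu)>\lambda$, this function lies in $U_\lambda$ by Lemma~\ref{tri}. It also lies in $\Lk$, so Lemma~\ref{lin}(a) gives
\begin{equation}\label{before}
B_{\lambda_1}s^{(k)}_{\hat\lambda}=G^{(k)}_\lambda+\sum_{\mu>\lambda,\ \mu_1\le k}b_\mu\,G^{(k)}_\mu\,,\qquad b_\mu\in\Z[t]\,.
\end{equation}
Projecting, we obtain
\begin{equation}\label{after}
s^{(k)}_\lambda=G^{(k)}_\lambda+\sum_{\mu>\lambda,\ \mu_1=\lambda_1}b_\mu\,G^{(k)}_\mu\,.
\end{equation}
This belongs to $U_\lambda\cap\Lk$ by Theorem~\ref{G}, which completes the induction. Lemma~\ref{lin} then shows that we have a basis.
\end{proof}

The three families $H_\lambda$, $G^{(k)}_\lambda$ and $s^{(k)}_\lambda$ all satisfy the hypothesis of Lemma~\ref{lin}. By part (a), each is unitriangular over $\Z[t]$ in terms of the others, which completes i). Statement ii) is Theorem~\ref{S} read through \eqref{U2}. We turn to iii).

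\begin{property}
For $k$-bounded $\lambda$,
\[
H_\lambda[X;q,t]=\sum_{\mu_1\le k}K^{(k)}_{\mu\lambda}(q,t)\,s^{(k)}_\mu\,,\qquad K^{(k)}_{\mu\lambda}(q,t)\in\Z[q,t]\,.
\]
\end{property}

\begin{proof}
Every $m_\mu$ occurring in $J_\lambda$ has $\mu_1\le\lambda_1\le k$, so $H_\lambda[X;q,t]\in\Wk$ by Property~\ref{dim}. By \eqref{mac} and \eqref{jt}, this function lies in $\Z[q,t][h_1,h_2,\dots]$. Lemma~\ref{lin}(b) gives the result.
\end{proof}

Finally, we prove iv).

\begin{property}\label{large}
If $h_M(\lambda)\le k$, then $s^{(k)}_\lambda=s_\lambda$.
\end{property}

\begin{proof}
Let $\lambda$ be nonempty and put $j=\lambda_1$. The $k$-split of $\lambda$ has one block, so $G^{(k)}_\lambda=B_\lambda\cdot1=s_\lambda$. By induction on the length, $s^{(k)}_{\hat\lambda}=s_{\hat\lambda}$.

The factor $f[X-(1-t)/u]$ in \eqref{B} equals $f$ plus terms with negative powers of $u$. Hence $B_jf\equiv h_jf\pmod{I_j}$ for every $f$. Combining this with the expansion of the determinant \eqref{jt} along its first row, we get
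\[
B_j\,s^{(k)}_{\hat\lambda}\equiv h_j\,s_{\hat\lambda}\equiv s_\lambda=G^{(k)}_\lambda\pmod{I_j}\,.
\]
Both ends lie in $\Lk$. By Lemma~\ref{lin}(c), their difference is a combination of $G^{(k)}_\mu$ with $\mu_1>j$, and so $\bar T^{(k)}_j$ annihilates it. Therefore $s^{(k)}_\lambda=\bar T^{(k)}_jG^{(k)}_\lambda=s_\lambda$.
\end{proof}

\section{The case $t=1$}\label{one}

Section 3 of \cite{LM} develops the theory separately in $\Lambda^{(k)}$, the span of the $k$-bounded $h_\lambda$, with each $B_\nu$ replaced by multiplication by $s_\nu$. The basis theorems proved there follow by specialization.

At $t=1$, formulas \eqref{B}, \eqref{Bnu} and \eqref{jt} show that $B_\nu$ is multiplication by $s_\nu$. Thus $H_\lambda$ becomes $h_\lambda$, and $G^{(k)}_\lambda$ becomes $s_{\lambda^{(1)}}\cdots s_{\lambda^{(r)}}$. The transition matrices in i) are unitriangular over $\Z[t]$, so at $t=1$ both the $G^{(k)}_\lambda$ and the $s^{(k)}_\lambda$ are bases of $\Lambda^{(k)}$, unitriangular over $\Z$ in the $h_\mu$.

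Equations \eqref{before} and \eqref{after} also specialize, and they say that $s^{(k)}_\lambda[X;1]$ satisfies the recursion defining $s^{(k)}_\lambda[X]$ in \cite{LM}. The two functions therefore agree, and by Property~\ref{large} they equal $s_\lambda$ when $h_M(\lambda)\le k$.

\end{document}
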